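\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the limit laws of occupation times of arbitrary sets for one-dimensional diffusions}
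\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the laws that can arise in the limit for the fraction of time a one-dimensional diffusion spends in an arbitrary Borel set. For a half-line, Watanabe proved that only Lamperti's generalized arcsine laws appear. We prove that, up to an affine map, no other set and no other bounded observable produces a new law. The diffusion is only assumed to be recurrent, with a speed measure that does not outgrow every power in natural scale. We also find the domains of attraction. For the Lamperti laws on $[0,1]$ this is done without any assumption on the diffusion: the speed measure must be regularly varying, and the set must differ from a half-line by a set of density zero. The main step is a localization estimate for Krein strings with a sign-changing weight.
\\ \\
Keywords: additive functional, arcsine law, Lamperti distribution, domain of attraction, Green kernel, indefinite string
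\\ \\
AMS Classification: 60J60, 60J55, 60F05, 34L05
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a diffusion $X$ is what proportion of its time it spends in a given set~$B$ in the long run. When the speed measure $m$ is finite, the ergodic theorem gives the answer. When $m$ is infinite but $m(B)$ is finite, the proportion tends to zero, and the fluctuations are described by Darling and Kac~\cite{DK}, and by Karlin and McGregor~\cite{KM} for birth and death processes. In the remaining case both $B$ and its complement have infinite measure, and the limit may be random.

The first example is due to L\'evy~\cite{Levy}. The time $A_t^+$ that Brownian motion spends in $[0,\infty)$ before $t$ satisfies
\[
\PP_0(A^+_t/t\le x)=\frac2\pi\arcsin\sqrt x,\qquad 0\le x\le1 .
\]
Lamperti~\cite{Lamperti} found a two-parameter family of limit laws containing this one, and Barlow, Pitman and Yor~\cite{BPY} realized it with skew Bessel processes. Watanabe~\cite{Watanabe} then solved the limit problem for the half-line. For any one-dimensional diffusion, a limit of $A_t^+/t$ has a Lamperti law, and the domains of attraction are given by regular variation of~$m$. Transforms, densities and moments of $A_t^+$ are studied in \cite{TW,PY,WYY} and by Salminen and Stenlund~\cite{SS}, whose treatment through Kac's moment formula and the Green kernel is our starting point.

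This theory rests on the fact that a half-line has one boundary point. In the local time clock at that point, the times spent inside and outside are independent subordinators. A general set has no such structure, and no explicit transform is available. Khasminskii~\cite{Khas} obtained laws of Lamperti type for the time averages of
\[
A_t(f):=\int_0^t f(X_s)\diff s
\]
under the sufficient condition that $f$ and the coefficients have Ces\`aro limits at $\pm\infty$. We have found no converse in the literature. In particular, it does not seem to be known whether a set that oscillates on all scales can give a new law. The mean cannot decide this, since oscillations on the two sides of the origin may cancel (see Section~\ref{ex_osc}).

We have two main results. The first, Theorem~\ref{thm_class}, is a classification. Let $X$ be recurrent and in natural scale, and suppose that
\begin{equation}\label{P}
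\liminf_{x\to\infty}\frac{\log m[-x,x]}{\log x}<\infty .
\end{equation}
If $f$ is bounded and $A_t(f)/t$ has a non-degenerate limit in law, then the limit is an affine image of a Lamperti variable. No regularity is asked of $m$ or $f$. The second result, Theorem~\ref{thm_dom}, describes the domains of attraction: $m$ has to satisfy Watanabe's condition, and $f$ has to have $m$-averages at both ends. We prove this for all bounded $f$ when $m$ is doubling. For the Lamperti laws on $[0,1]$ and $0\le f\le1$, we prove it for every conservative diffusion. Diffusions that are transient or violate~\eqref{P} are classified only in part (Theorem~\ref{thm_red} and Remark~\ref{rem_open}).

The idea is the following. By rescaling we reach a diffusion and a function $V$ for which $A_t(V)/t$ has the same law $\nu$ at all times. The Stieltjes transform of $\nu$ at a real point $v$ is then computed from the equation $\varphi''=z(V-v)\varphi\, m$, and the answer does not depend on~$z$. If $V$ exceeds $v$ again and again on both sides, the equation has so many barriers that we can move $z$ to the real axis. The transform is then real, so $\nu$ has no mass near~$v$. Several ingredients are borrowed. That high barriers destroy absolutely continuous spectrum goes back to Simon and Spencer~\cite{SimonSpencer}; see also~\cite{KMP}. The use of fractional moments of Green kernels follows Aizenman and Molchanov~\cite{AM}. Averaging over scales to get a stationary object is in the manner of Furstenberg~\cite{F}.

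Section~\ref{sec_prelim} fixes the notation and recalls Watanabe's theorem. Section~\ref{sec_scale} treats the rescaled diffusions, and Section~\ref{sec_bar} contains the localization estimate. The classification is proved in Section~\ref{sec_class}, and the domains of attraction are found in Section~\ref{sec_dom}. Section~\ref{sec_ex} gives some applications. The construction of barriers, Lemma~\ref{lem_bar}, is carried out in the Appendix.

\section{Preliminaries on diffusions}\label{sec_prelim}

Let $X$ be a regular conservative diffusion, started at $0$ unless otherwise indicated. After composing with the scale function, we may assume that its generator is $\frac{\diff}{\diff m}\frac{\diff}{\diff x}$. Gap diffusions are allowed. Thus $m$ is a nonzero Radon measure on an open interval $(l_-,l_+)\ni0$. If an endpoint $l$ is finite, then $\int|l-x|\,m(\diff x)$ diverges near $l$. A reflecting endpoint is covered by extending $m$ by zero. The process is recurrent exactly when $(l_-,l_+)=\RR$. We call $(l_-,0)$ and $(0,l_+)$ the two \emph{sides}.

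We realize $X$ as a Brownian motion time-changed by the inverse of $\Phi_s=\int\ell_s^x\,m(\diff x)$, where $\ell$ is a suitably normalized local time; see \cite{IM,KW}. Then
\begin{equation}\label{eq_tc}
A_{\Phi_s}(f)=\int\ell_s^x f(x)\,m(\diff x).
\end{equation}
If $J$ is an interval, $H_J$ is the value of $\Phi$ when the Brownian motion leaves $J$.

\begin{example}\label{ex_lamperti}
For $0<\alpha<1$ and $0<p<1$, the \emph{Lamperti variable} $\xi=\xi_{\alpha,p}\in[0,1]$ is defined by
\begin{equation}\label{eq_lamperti}
\EE\,\frac1{a\xi+b(1-\xi)}=\frac{pa^{\alpha-1}+(1-p)b^{\alpha-1}}{pa^\alpha+(1-p)b^\alpha},\qquad a,b>0 .
\end{equation}
Its density is of order $x^{\alpha-1}$ at $0$ and $(1-x)^{\alpha-1}$ at $1$. It is the law of $A_t^+/t$, for every $t$, for the skew Bessel process. In natural scale this process has
\begin{equation}\label{eq_bessel}
m[0,x]=k\,p^{1/\alpha}x^{1/\alpha-1},\qquad m[-x,0]=k\,(1-p)^{1/\alpha}x^{1/\alpha-1},
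\end{equation}
with any $k>0$. All its moments are computed in \cite[Section~6.1]{SS}. The first two are $p$ and $p-\alpha p(1-p)$.
\end{example}

\begin{theorem}[Watanabe \cite{Watanabe}]\label{thm_wat}
A limit in law of $A_t^+/t$ is constant, or takes only the values $0$ and $1$, or is some $\xi_{\alpha,p}$. The limit is $\xi_{\alpha,p}$ if and only if $X$ is recurrent and
\begin{equation}\label{W}
m(0,x]\text{ is regularly varying of index }\frac1\alpha-1,\qquad
\lim_{x\to\infty}\frac{m(0,x]}{m[-x,0)}=\Big(\frac p{1-p}\Big)^{1/\alpha}.
\end{equation}
\end{theorem}

We need some standard facts on Green kernels. Let $J=(c,d)$ be bounded and let $\mu$ be a finite complex measure on $J$. Denote by $u_\mu(c,d)$ the value at $d$ of the solution of $u''=u\mu$ with $u(c)=0$ and $u'(c+)=1$. Give $H_0^1(J)$ the norm $(\int|g'|^2)^{1/2}$, and define $K_J^\mu$ on this space by $\langle K_J^\mu g,h\rangle=\int g\bar h\diff\mu$. This operator is of trace class. It is self-adjoint if $\mu$ is real, and nonnegative if $\mu\ge0$. The Volterra series for $u$ is the Fredholm series of $K_J^\mu$, so that
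\begin{equation}\label{eq_det}
u_\mu(c,d)=(d-c)D_J(\mu),\qquad D_J(\mu):=\det(1+K_J^\mu).
\end{equation}
When $D_J(\mu)\neq0$, the Dirichlet Green kernel of $-g''+g\mu$ is the symmetric function
\begin{equation}\label{eq_green}
G_J^\mu(x,y)=\frac{u_\mu(c,x)\,u_\mu(y,d)}{u_\mu(c,d)},\qquad x\le y .
\end{equation}
Moreover, $\tr K_J^\mu=\int G_J^0(x,x)\,\mu(\diff x)$. If $\mu=qm$ with $q$ bounded and $\Re q\ge0$, Kac's formula \cite{Kac} gives
\begin{gather}
\EE_x\int_0^{H_J}\ee^{-A_t(q)}g(X_t)\diff t=\int_J G_J^\mu(x,y)g(y)\,m(\diff y),\label{eq_kac}\\
\EE_x\big(\ee^{-A_{H_J}(q)};\text{ exit at }d\big)=\frac{u_\mu(c,x)}{u_\mu(c,d)}=\frac{G_J^\mu(x,x)}{u_\mu(x,d)} .\label{eq_exit}
\end{gather}
In this case $|G_J^\mu(x,x)|\le G_J^0(x,x)=(x-c)(d-x)/(d-c)$. Therefore
\begin{equation}\label{eq_wall}
\Big|\frac{u_\mu(c,x)}{u_\mu(c,d)}\Big|\le\frac{x-c}{d-c}\,\min\Big(1,\frac1{|D_{(x,d)}(\mu)|}\Big).
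\end{equation}

Finally, let $0\le f\le1$. Run two exponential clocks along the path, with rates $af(X_t)$ and $b(1-f(X_t))$, and let $\pi(a,b)$ be the probability that the second one rings first. For $a\ne b$,
\[
\pi(a,b)=\frac{b\,(aU-1)}{a-b},\qquad U=\int_0^\infty\EE\,\ee^{-aA_t(f)-bA_t(1-f)}\diff t .
\]
Hence, if $A_t(f)/t$ converges in law to $\nu$, then as $t\to\infty$
\begin{equation}\label{eq_Pi}
\pi(a/t,b/t)\to\Pi(b/a),\qquad \Pi(s):=\int\frac{s(1-v)}{v+s(1-v)}\,\nu(\diff v).
\end{equation}
The function $\Pi$ determines $\nu$. If $A_t(f)/t$ has the law $\nu$ for every $t$, then $\pi(a,b)=\Pi(b/a)$.

\section{Rescaled diffusions}\label{sec_scale}

\begin{definition}
A \emph{pair} $(m,V)$ consists of a nonzero Radon measure $m$ on $\RR$ and a Borel function $0\le V\le1$, defined $m$-a.e. Pairs converge if $m$ and $Vm$ converge vaguely. A pair is \emph{$\nu$-exact} if, for the diffusion with speed measure $m$, the variable $A_t(V)/t$ has the law $\nu$ for every $t>0$.
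\end{definition}

Put $Z(R):=\int(1-|x|/R)^+m(\diff x)$. When $Z(R)>0$, we define the rescaled pair by
\[
m_R(B):=m(RB)/Z(R),\qquad V_R(x):=V(Rx).
\]
By Brownian scaling, $A_t(V_R)$ has the law of $A_{ct}(V)/c$, where $c=RZ(R)$.

\begin{lemma}\label{lem_cont}
For fixed $t$, the law of $A_t(V)$ depends continuously on the pair. Consequently, if $A_t(V)/t$ converges in law to $\nu$, then every limit point of $(m_R,V_R)$ as $R\to\infty$ is $\nu$-exact.
\end{lemma}

\begin{proof}
We follow Stone~\cite{Stone}. Let $(m^k,V^k)\to(m,V)$, and build all the diffusions from one Brownian motion. Choose $s$ with $\Phi_s=t$. The function $x\mapsto\ell_s^x$ is continuous with compact support. So $\Phi^k_s\to t$ and, by~\eqref{eq_tc}, $A^k_{\Phi^k_s}(V^k)\to A_t(V)$. The functionals are $1$-Lipschitz in time, whence $A^k_t(V^k)\to A_t(V)$ almost surely.
\end{proof}

\begin{lemma}\label{lem_supp}
If $(m,V)$ is $\nu$-exact and $\nu$ is carried by $[c_0,c_1]$, then $c_0\le V\le c_1$ holds $m$-a.e.
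\end{lemma}

\begin{proof}
Suppose $m\{V<c_0\}>0$. Then $\int g^2(V-c_0)\diff m<0$ for some smooth $g$ with compact support. Take a bounded interval $J$ containing $0$ and this support. For large $r$, the Dirichlet operator $-\frac{\diff}{\diff m}\frac{\diff}{\diff x}+r(V-c_0)$ on $J$ has lowest eigenvalue $-E<0$. Its eigenfunction $h$ is bounded and positive in $J$. Hence
\[
\EE_0\big(\ee^{-r(A_t(V)-c_0t)}h(X_t);\,t<H_J\big)=\ee^{Et}h(0)\to\infty .
\]
This contradicts $A_t(V)\ge c_0t$. For the upper bound, consider $1-V$.
\end{proof}

The next lemma is Watanabe's argument for the half-line, applied to an exact pair.

\begin{lemma}\label{lem_two}
Let $(m,V)$ be $\nu$-exact. Assume that $m$ charges both sides, that $V=1$ on $(0,\infty)$, and that $V=0$ on $(-\infty,0)$. Then $\nu$ is the law of some $\xi_{\alpha,p}$, and $m$ is given by~\eqref{eq_bessel}.
\end{lemma}

\begin{proof}
The measure $Vm$ lives on $[0,\infty)$. Let
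\[
\Psi_1(a):=\min\Big\{\int_0^\infty g'^2\diff x+a\int g^2V\diff m:\ g(0)=1\Big\}=a\int\varphi_aV\diff m ,
\]
where $\varphi_a$ is the minimizer. Define $\Psi_0(b)$ in the same way from $(1-V)m$ on $(-\infty,0]$. Letting $J\uparrow\RR$ in~\eqref{eq_kac} gives $\pi(a,b)=\Psi_0(b)/(\Psi_1(a)+\Psi_0(b))$; compare \cite[Section~4]{SS}. This depends only on $b/a$. Hence $\Psi_1(ca)/\Psi_1(a)=\Psi_0(cb)/\Psi_0(b)$ for all $a,b,c>0$, and $\Psi_0,\Psi_1$ are multiples of one power $a^\alpha$.

Testing with $g=(1-x/R)^+$ shows that $\Psi_1(0+)=0$, so $\alpha>0$. Since $m$ charges $(0,\infty)$, the ratio $\Psi_1(a)/a$ is strictly decreasing, so $\alpha<1$. This gives~\eqref{eq_lamperti}. By Krein's uniqueness theorem \cite{KW}, the functions $\Psi_1$ and $\Psi_0$ determine $Vm$ and $(1-V)m$. This gives~\eqref{eq_bessel}.
\end{proof}

Let $\mathcal S$ be the Polish space of pairs with $Z(1)=1$, and define $T(m,V):=(m_2,V_2)$. The map $T$ and the function $\zeta:=\log Z(2)\ge0$ are continuous on $\mathcal S$, and
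\begin{equation}\label{eq_cocycle}
\log Z(2^n)=\sum_{k<n}\zeta\circ T^k .
\end{equation}

\begin{lemma}\label{lem_inv}
Let $(m,V)$ satisfy~\eqref{P}, and let $A_t(V)/t$ converge in law to $\nu$. Then there is an ergodic $T$-invariant probability measure $\QQ$ on $\mathcal S$, carried by $\nu$-exact pairs, with $\int\zeta\diff\QQ<\infty$.
\end{lemma}

\begin{proof}
After a rescaling we may assume $s:=(m,V)\in\mathcal S$. By~\eqref{P} there are $n_i\to\infty$ with $\sum_{k<2n_i}\zeta(T^ks)\le Cn_i$. Let $\QQ_i:=n_i^{-1}\sum_{k<n_i}\delta_{T^ks}$. Then $\int\zeta\circ T^j\diff\QQ_i\le C$ whenever $n_i\ge j$. Sets of the form $\{\zeta\circ T^j\le C_j\text{ for all }j\}$ are compact, so the sequence $(\QQ_i)$ is tight. A limit point is invariant and integrates $\zeta$. By Lemma~\ref{lem_cont} it is carried by $\nu$-exact pairs. Almost every one of its ergodic components has the stated properties.
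\end{proof}

\section{Barriers and the Stieltjes transform}\label{sec_bar}

\begin{definition}
Let $\omega$ be a real measure. A bounded open interval $I$ is a \emph{barrier of height $L$} for $\omega$ if $\|K_I^\omega\|\ge L$ and $D_I(t\omega)\ge L$ for all $t\in[\frac12,1]$.
\end{definition}

The measure $\omega$ need not be positive on a barrier. Note also that $I$ is a barrier for $R\,\omega(R\,\cdot)$ exactly when $RI$ is one for $\omega$, with the same height.

For a pair $(m,V)$ and $r>0$, put
\begin{equation}\label{eq_K}
\mathcal K(r):=\inf_{W\in H^1[1,5]}\Big\{\frac1r\int_1^5W'^2\diff x+\int_{[1,5]}(W-V)^2\diff m\Big\},\qquad e(r):=\mathcal K(r)-\mathcal K(2r).
\end{equation}
The function $\mathcal K$ is bounded by $m[1,5]$. It decreases to $0$, because smooth functions are dense in $L^2([1,5],m)$. So $e(r)$ is small for most large $r$, and for such $r$ there is a high barrier.

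\begin{lemma}\label{lem_bar}
Let $0<\delta<\frac1{10}$ and $\kappa>0$. Suppose that
\[
m\big(\{V>v+3\delta\}\cap[2,4)\big)\ge2\kappa\qquad\text{and}\qquad\mathcal K(r)\le\kappa\delta^2 .
\]
Then for every $v'\le v$, the interval $(1,5)$ contains a barrier for $r(V-v')m$ of height $c/(r^{-1}+e(r))-1$. Here $c>0$ depends only on $\delta$ and $\kappa$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

We also use a form of Kolmogorov's inequality for conjugate functions. Write $\CC_+$ for the upper half-plane. A \emph{Herglotz function} is a holomorphic map of $\CC_+$ into itself.

\begin{lemma}\label{lem_kol}
Let $\Theta$ be a Herglotz function, or the product or quotient of two such functions. Then, with a universal constant $C$,
\[
\int_{1/2}^1|\Theta(t+\ii\eta)|^{1/4}\diff t\le C\,|\Theta(\ii)|^{1/4},\qquad 0<\eta\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
After a possible change of sign, $|\arg\Theta|<\pi$. So $\Re\Theta^{1/4}$ is harmonic and at least $|\Theta|^{1/4}/\sqrt2$. Its value at $\ii$ dominates its Poisson integral over the line $\Im z=\eta$.
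\end{proof}

The following proposition is the main step of the paper. Let
\[
\mathcal C(w):=\int\frac{\nu(\diff y)}{y-w}
\]
be the Stieltjes transform of $\nu$.

\begin{proposition}\label{prop_loc}
Let $(m,V)$ be $\nu$-exact, with $\log m[-2^N,2^N]=O(N)$. Fix $v\in\RR$ and put $\omega:=(V-v)m$. Assume that, for some $c>0$ and all large $N$, each of the intervals $(0,2^N)$ and $(-2^N,0)$ contains at least $cN$ disjoint barriers for $\omega$ of height $N^{1/4}$. Then the limit $\mathcal C(v+\ii0)$ exists and is real.
\end{proposition}

\begin{proof}
For $j\ge1$ we write $N=2^j$, $R=2^N$, $J_j=(-R,R)$ and $n=\lceil cN\rceil$. The length and the mass of $J_{j+1}$ are $\ee^{O(N)}$.

Let $J\subset J_{j+1}$ be an interval, and let $\sigma$ be a real measure on $J$ with total variation $\|\sigma\|$. The spectral theorem for $K_J^\omega$ gives
\begin{equation}\label{eq_herg}
z\iint G_J^{z\omega}(x,y)\,\sigma(\diff x)\sigma(\diff y)=\sum_i\frac{c_i\,z}{1+z\kappa_i},\qquad c_i\ge0,\quad\sum_ic_i\le|J|\,\|\sigma\|^2,
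\end{equation}
where the $\kappa_i$ are the eigenvalues. This function is Herglotz or zero. It is also meromorphic in $\CC$ and real on $\RR$. By polarization,
\[
F_j(z):=z\int G_{J_j}^{z\omega}(0,y)\,m(\diff y)
\]
is meromorphic, real on $\RR$, and bounded by $\ee^{O(N)}$ on each compact subset of $\CC_+$.

\smallskip
\emph{Step 1: $F_j$ converges to the constant $\mathcal C(v+\ii0)$ on $\CC_+$.}
Let $1\le\tau\le2$ and $0\le\eps\le1$. Put $q:=\ii\tau(V-v-\ii\eps)$, so that $\Re q=\tau\eps$, and
\[
F_j^\eps:=\ii\tau\,\EE_0\int_0^{H_{J_j}}\ee^{-A_t(q)}\diff t .
\]
This is continuous in $\eps$, and $F_j^0=F_j(\ii\tau)$ by~\eqref{eq_kac}. For $\eps>0$, exactness gives $F_j^\eps\to\mathcal C(v+\ii\eps)$ as $j\to\infty$.

Let $I$ be one of the barriers, and write $K_I^{qm}=P+\ii\tau K_I^\omega$ with $P\ge0$. With $K':=(1+P)^{-1/2}K_I^\omega(1+P)^{-1/2}$ we have
\[
|D_I(qm)|=\det(1+P)\,|\det(1+\ii\tau K')|\ge(1+\|P\|)\|K'\|\ge\|K_I^\omega\|\ge N^{1/4}.
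\]
Split $u(-R,0)/u(-R,R)$ into a product of ratios $u(-R,x)/u(-R,y)$, cutting at the endpoints of $n$ barriers in $(0,R)$. By~\eqref{eq_exit} and~\eqref{eq_wall},
\[
\big|\EE_0\big(\ee^{-A_{H_{J_j}}(q)};\text{ exit at }R\big)\big|\le N^{-n/4}.
\]
The same holds at $-R$. The mean exit time from $J_{j+1}$ is $\ee^{O(N)}$. So the strong Markov property yields
\[
|F_{j+1}^\eps-F_j^\eps|\le\ee^{O(N)}N^{-n/4},
\]
uniformly in $\eps$ and $\tau$. We may therefore interchange the limits in $j$ and $\eps$. It follows that $\mathcal C(v+\ii0)$ exists and equals $\lim_jF_j(\ii\tau)$.

The function $F_{j+1}-F_j$ is $\ee^{O(N)}$ on compact subsets of $\CC_+$, and at most $\ee^{O(N)}N^{-n/4}$ on the segment $[\ii,2\ii]$. By the two-constants theorem, on any compact subset it is at most $\ee^{-c'N\log N}$ for some $c'>0$ and all large $j$. So $F_j$ converges locally uniformly in $\CC_+$. The limit is constant on the segment, and hence everywhere.

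\smallskip
\emph{Step 2: decay of the Green kernel near the real axis.}
Fix $0<\eta\le\frac12$ and let $z=t+\ii\eta$ with $t\in[\frac12,1]$. All constants below are independent of $\eta$. Write $J_{j+1}=(c_-,c_+)$, and let $u$ and $G$ refer to the measure $z\omega$. Without a subscript, $G$ is the Green kernel of $J_{j+1}$. For $x<y$ in $J_{j+1}$, put
\[
\rho(x,y):=\frac{G(x,y)^2}{G(x,x)G(y,y)}=\frac{u(c_-,x)\,u(y,c_+)}{u(c_-,y)\,u(x,c_+)} .
\]
Then $\rho(x,y)\rho(y,y')=\rho(x,y')$ for $x<y<y'$. From~\eqref{eq_green} and the Wronskian identity
\[
u(c_-,y)u(x,c_+)-u(c_-,x)u(y,c_+)=u(x,y)u(c_-,c_+)
\]
we obtain the two formulas
\begin{align}
1-\rho(x,y)&=\frac{zG_{(c_-,y)}(x,x)}{zG(x,x)},\label{eq_well}\\
z^2D_{(x,y)}(z\omega)^2\rho(x,y)&=\frac{zG_{(c_-,y)}(x,x)}{y-x}\cdot\frac{zG_{(x,c_+)}(y,y)}{y-x}.\label{eq_barr}
\end{align}

By~\eqref{eq_herg}, the right side of~\eqref{eq_well} is a quotient of Herglotz functions. At $z=\ii$ we have $|\rho|\le1$, by~\eqref{eq_wall} and its mirror image. So Lemma~\ref{lem_kol} gives $\int_{1/2}^1|\rho(x,y)|^{1/4}\diff t\le C$ for every interval $(x,y)$.

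The right side of~\eqref{eq_barr} is a product of Herglotz functions, each of modulus at most $1$ at $z=\ii$. If $(x,y)$ is one of the barriers, then $|1+z\kappa_i|\ge|1+t\kappa_i|$ gives $|D_{(x,y)}(z\omega)|\ge N^{1/4}$. Hence in this case $\int_{1/2}^1|N^{1/2}\rho(x,y)|^{1/4}\diff t\le C$.

Now cut $(0,R)$ into $n$ barriers and at most $n+1$ other intervals. We get
\[
|\rho(0,R)|=N^{-n/2}\prod_{l=1}^{2n+1}Y_l(t),\qquad\int_{1/2}^1Y_l^{1/4}\diff t\le C,
\]
where missing factors are set equal to $1$. Outside a set of $t$ of measure $CN^{-1/40}$, the arithmetic mean of the $Y_l^{1/4}$ is at most $N^{1/40}$. Then so is their geometric mean, and
\begin{equation}\label{eq_rho}
|\rho(0,R)|\le N^{-n/2+(2n+1)/10}\le N^{-n/5}.
\end{equation}
The same holds for $\rho(-R,0)$.

\smallskip
\emph{Step 3: passage to the real axis.}
The points $\pm R$ divide $J_{j+1}$ into three intervals. Let $h_\pm$ be the continuous function that solves $h''=zh\omega$ on each of them, equals $1$ at $\pm R$, and vanishes at the other three endpoints. Extend $G_{J_j}$ by zero. Then $G(0,\cdot)-G_{J_j}(0,\cdot)=\sum_\pm G(0,\pm R)h_\pm$, and so
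\begin{equation}\label{eq_diff}
F_{j+1}-F_j=\sum_\pm zG(0,\pm R)\int h_\pm\diff m .
\end{equation}
Let $h^0_\pm$ be the piecewise linear function with the same endpoint values as $h_\pm$, and let $G^\circ$ be the sum of the Green kernels of the three intervals. Then
\[
\int h_\pm\diff m=\int h^0_\pm\diff m-z\iint G^\circ(x,y)\,m(\diff x)\,h_\pm^0(y)\,\omega(\diff y).
\]
By~\eqref{eq_herg} and polarization, the last term is a difference of two functions that are Herglotz or zero, and are $\ee^{O(N)}$ at $z=\ii$. The functions $zG(0,0)$ and $zG(\pm R,\pm R)$ are also Herglotz and $\ee^{O(N)}$ at $\ii$. By Lemma~\ref{lem_kol}, all these quantities are $\ee^{O(N)}$ outside a set of $t$ of measure $\ee^{-N}$. Together with \eqref{eq_rho} and~\eqref{eq_diff}, this shows for large $j$ that
\[
|F_{j+1}(t+\ii\eta)-F_j(t+\ii\eta)|\le\ee^{O(N)}N^{-n/10}\le\ee^{-N}
\]
outside a set of measure $C2^{-j/40}$.

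Both bounds are summable in $j$. Given $\eps>0$, Step 1 thus provides an index $j$ with the following property: for every $\eta\le\frac12$,
\[
|\mathcal C(v+\ii0)-F_j(t+\ii\eta)|\le\eps
\]
on a set of $t\in[\frac12,1]$ of measure at least $\frac14$. But $F_j$ is meromorphic and real on $\RR$, so $\Im F_j(t+\ii\eta)\to0$ in measure as $\eta\to0$. Hence $|\Im\mathcal C(v+\ii0)|\le\eps$.
\end{proof}

\section{Classification of the limit laws}\label{sec_class}

\begin{theorem}\label{thm_class}
Let $X$ be recurrent and satisfy~\eqref{P}, and let $f$ be a bounded Borel function. If $A_t(f)/t$ converges in law to a non-degenerate limit, then this limit has the law of
\[
c_0+(c_1-c_0)\,\xi_{\alpha,p}
\]
for some $c_0<c_1$ and $\alpha,p\in(0,1)$.
\end{theorem}

\begin{proof}
We may assume $0\le f\le1$. Let $\nu$ be the limit law, and let $c_0<c_1$ be the extreme points of its support. Take $\QQ$ from Lemma~\ref{lem_inv}. In the rest of the proof, $s=(m,V)$ denotes a $\QQ$-typical pair. By~\eqref{eq_cocycle} and the ergodic theorem, $\log m[-2^N,2^N]=O(N)$.

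The event that $m$ charges a given side is $T$-invariant, and so is the essential supremum of $V$ on that side. Hence both are deterministic. At least one side is charged, since $\nu$ is not degenerate. We claim that
\begin{equation}\label{eq_claim}
V\le c_0\text{ on some side charged by }m .
\end{equation}
Suppose not. Then there is $v>c_0$ such that $m\{V>v\}$ is positive on every charged side. We construct barriers on such a side, say $(0,\infty)$.

By invariance, the probability that $m(\{V>v\}\cap[2^k,2^{k+1}))>0$ is the same for all $k\in\mathbb Z$. So it is positive. Hence we can choose $0<\delta<\frac1{10}$, $\kappa>0$ and $r_0$ such that the event
\[
\mathcal G:=\Big\{m\big(\{V>v+3\delta\}\cap[2,4)\big)\ge2\kappa,\quad\mathcal K(r_0)\le\kappa\delta^2,\quad m[1,5]\le1/\kappa\Big\}
\]
has positive probability. Put $r_k(s):=2^kZ(2^k)$, and write $e_s(r)$ for the function in~\eqref{eq_K}. By~\eqref{eq_cocycle}, $r_k(T^{n-k}s)=r_n(s)/r_{n-k}(s)$, and this at least doubles when $k$ increases by one. Using invariance, and then the monotonicity of $\mathcal K$, we get
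\[
\int\sum_{k\le n}\one_{\mathcal G}(T^ks)\,e_{T^ks}(r_k(s))\diff\QQ
=\int\one_{\mathcal G}(T^ns)\sum_{k\le n}e_{T^ns}\Big(\frac{r_n(s)}{r_{n-k}(s)}\Big)\diff\QQ\le\frac1\kappa .
\]
Thus $\sum_k\one_{\mathcal G}(T^ks)\,e_{T^ks}(r_k(s))<\infty$ almost surely.

For large $N$, the ergodic theorem shows that a fixed positive proportion of the indices $k\in[N/2,N-3]$ satisfy $T^ks\in\mathcal G$. All but $O(\sqrt N)$ of these also satisfy $e_{T^ks}(r_k)\le N^{-1/2}$, and all have $r_k\ge2^{N/2}$. For each such $k$, apply Lemma~\ref{lem_bar} to $T^ks$ with $r=r_k$, and scale back. For every $v'\le v$ this gives a barrier for $(V-v')m$ of height $N^{1/4}$ inside $(2^k,5\cdot2^k)$. Indices in one residue class modulo $3$ give disjoint barriers.

If both sides are charged, Proposition~\ref{prop_loc} now applies at every $v'\le v$. If only one is, we first add to $m$ and $Vm$ their mirror images. The absolute value of the new diffusion has the law of $|X|$, so the new pair is still $\nu$-exact, and the proposition again applies. In both cases
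\[
\frac{\nu[v'-\eps,v'+\eps]}{\eps}\le2\Im\mathcal C(v'+\ii\eps)\to0\qquad\text{for every }v'\le v .
\]
A finite measure with derivative zero at every point of an open set gives no mass to that set. So $\nu(-\infty,v)=0$, which contradicts $v>c_0$. This proves~\eqref{eq_claim}.

The same argument for $1-f$, with the image of $\QQ$ under $V\mapsto1-V$, shows that $V\ge c_1$ on some charged side. This must be the other side. By Lemma~\ref{lem_supp}, $c_0\le V\le c_1$ everywhere. After a possible reflection, Lemma~\ref{lem_two} applies to the pair $(m,(V-c_0)/(c_1-c_0))$, and the theorem follows.
\end{proof}

\section{Domains of attraction}\label{sec_dom}

In this section $X$ is any conservative diffusion, recurrent or not. For $g\ge0$ and $0<y<l_+$, put
\[
\theta_g(y):=\tr K_{(0,y)}^{gm}=\int_{(0,y)}x\Big(1-\frac xy\Big)g(x)\,m(\diff x),
\]
and define $\theta_g$ symmetrically for $y<0$. We write $\theta:=\theta_1$. On each side, $\theta$ is continuous, and it is strictly increasing in $|y|$ where it is positive.

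The first lemma says that if $f$ is substantial on both sides, then the limit law cannot have much mass near zero.

\begin{lemma}\label{lem_wall}
Let $0\le f\le1$, and let $\nu\neq\delta_0$ be a law on $[0,1]$. Let $t_n>0$ satisfy $\pi(a/t_n,b/t_n)\to\Pi(b/a)$ for all $a\ne b$. Suppose that there is $\delta>0$ such that, for every $n$, each side satisfies one of the following conditions:
\begin{itemize}
\item[(i)] it contains a point $y$ with $\theta(y)\le t_n$ and $\theta_f(y)\ge\delta t_n$;
\item[(ii)] $\theta\le t_n$ on the whole side.
\end{itemize}
Then $\int v^{-\gamma}\nu(\diff v)<\infty$ for every $\gamma<1$.
\end{lemma}

\begin{proof}
Let $J=(y_-,y_+)\ni0$ with $\theta(y_\pm)\le t$. Write $\mu_b:=(af+b(1-f))m$ and $G_b:=G_J^{\mu_b}$. The probability that the second clock rings first, and does so before $H_J$, is
\[
\pi_J(a,b)=b\int G_b(0,y)(1-f(y))\,m(\diff y).
\]
For $y\ge0$ we have $G_b(0,y)/G_b(0,0)=u_{\mu_b}(y,y_+)/u_{\mu_b}(0,y_+)$. When $b$ is doubled, the numerator does not decrease. By~\eqref{eq_det}, the denominator is multiplied by at most $\ee^{bt}$, since $\det(1+A+B)\le\det(1+A)\,\ee^{\tr B}$ for $A,B\ge0$. The same holds for $y\le0$. Next, the resolvent identity and $G_{2b}(y,0)\le G_{2b}(0,0)$ give
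\[
G_b(0,0)-G_{2b}(0,0)\le\pi_J(a,b)\,G_{2b}(0,0).
\]
Combining these estimates,
\begin{equation}\label{eq_double}
\pi(a,2b)\ge\pi_J(a,2b)\ge\frac{2\ee^{-bt}\,\pi_J(a,b)}{1+\pi(a,b)} .
\end{equation}

The difference $\pi(a,b)-\pi_J(a,b)$ is at most the probability that neither clock rings before $H_J$. On a side satisfying (i), take for $y_\pm$ the point given there. By~\eqref{eq_exit} and~\eqref{eq_wall}, the exit at this point contributes at most $1/(1+a\theta_f(y_\pm))$. On a side satisfying (ii), let $y_\pm\to l_\pm$. That contribution then tends to zero, because $X$ is conservative.

Apply~\eqref{eq_double} with $t=t_n$ and with the rates $a/t_n$ and $b/t_n$, where $a=b/s$. Letting $n\to\infty$, we obtain
\[
\Pi(2s)\ge\frac{2\ee^{-b}}{1+\Pi(s)}\Big(\Pi(s)-\frac{2s}{\delta b}\Big),\qquad b>0,\quad 0<s<\tfrac12 .
\]
Let $s\to0$ and then $b\to0$. The number $\Pi(0+)=\nu\{0\}<1$ then satisfies $\Pi(0+)\ge2\Pi(0+)/(1+\Pi(0+))$, so it is zero. Given $\gamma<\gamma'<1$, fix a small $b$. For small $s$ we then have $\Pi(s)\le2^{-\gamma'}\Pi(2s)+Cs$, and iteration gives $\Pi(s)=O(s^{\gamma'})$. Since $\nu[0,s]\le3\Pi(s)$ for $s\le\frac12$, the claim follows.
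\end{proof}

\begin{theorem}\label{thm_red}
Let $X$ be any conservative diffusion and let $0\le f\le1$. Suppose that $A_t(f)/t$ converges in law to $\nu$, and that for some $\gamma<1$
\begin{equation}\label{eq_tails}
\int v^{-\gamma}\nu(\diff v)=\int(1-v)^{-\gamma}\nu(\diff v)=\infty .
\end{equation}
Then, after a possible reflection $x\mapsto-x$, the function $k:=|f-\one_{[0,\infty)}|$ satisfies
\[
\lim_{y\to l_\pm}\frac{\theta_k(y)}{\theta(y)}=0\qquad\text{and}\qquad\lim_{t\to\infty}\frac{\EE A_t(k)}t=0 .
\]
In particular, $\nu$ is the law of some $\xi_{\alpha,p}$, or it is carried by $\{0,1\}$.
\end{theorem}

\begin{proof}
By~\eqref{eq_tails}, $\nu$ is not degenerate. On a side where $\theta$ is unbounded, let $r(t):=\theta_f(y)/t$, where $y$ is the point with $\theta(y)=t$. This is a continuous function of $t$. By~\eqref{eq_Pi} and Lemma~\ref{lem_wall}, there is at least one such side, and the minimum of $r(t)$ over these sides tends to $0$. The same lemma for $1-f$ shows that the maximum tends to $1$. So $\theta$ is unbounded on both sides. By continuity, $r\to0$ on one fixed side and $r\to1$ on the other. This is the first assertion.

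Let $\varphi_\lambda(x):=\EE_x\ee^{-\lambda H_0}$, where $H_0$ is the hitting time of $0$. The resolvent kernel from $0$ is proportional to $\varphi_\lambda$. Hence
\begin{equation}\label{eq_abel}
\lambda\int_0^\infty\ee^{-\lambda t}\,\EE\,k(X_t)\diff t=\frac{\int\varphi_\lambda k\diff m}{\int\varphi_\lambda\diff m}.
\end{equation}
The total mass of $m$ is infinite, since otherwise the ergodic theorem would make $\nu$ degenerate. As $\lambda\downarrow0$, the function $\varphi_\lambda(x)$ increases to $1-x/l_\pm$ on the two sides. So the denominator in~\eqref{eq_abel} tends to infinity.

On $(0,l_+)$, the function $\varphi_\lambda(x)/x$ is convex, being a product of two decreasing convex positive functions, and it vanishes at $l_+$. Thus it equals $\int(y-x)^+\Lambda(\diff y)$ for a measure $\Lambda\ge0$, and
\[
\int_{(0,l_+)}\varphi_\lambda\,g\diff m=\int y\,\theta_g(y)\,\Lambda(\diff y)\qquad\text{for all }g\ge0 .
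\]
Given $\eps>0$, choose $y_0$ such that $g:=k\one_{(y_0,l_+)}$ satisfies $\theta_g\le\eps\theta$ on the whole side. Then
\[
\int_{[0,l_+)}\varphi_\lambda k\diff m\le m[0,y_0]+\eps\int\varphi_\lambda\diff m .
\]
The negative side is treated in the same way. So~\eqref{eq_abel} tends to $0$ as $\lambda\to0$. Taking $\lambda=1/t$ gives $\EE A_t(k)=o(t)$. Therefore $A_t^+/t$ also converges to $\nu$, and Theorem~\ref{thm_wat} applies.
\end{proof}

\begin{theorem}\label{thm_dom}
Let $f$ be bounded, $c_0<c_1$ and $\alpha,p\in(0,1)$. Assume one of the following:
\begin{itemize}
\item[(a)] $c_0\le f\le c_1$;
\item[(b)] $X$ is recurrent and $m[-2x,2x]\le C\,m[-x,x]$ for all large $x$.
\end{itemize}
Then $A_t(f)/t$ converges in law to $c_0+(c_1-c_0)\xi_{\alpha,p}$ if and only if $X$ is recurrent and, after a possible reflection, \eqref{W} holds together with
\begin{equation}\label{C}
\lim_{x\to\infty}\frac{\int_{(0,x]}f\diff m}{m(0,x]}=c_1,\qquad
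\lim_{x\to\infty}\frac{\int_{[-x,0)}f\diff m}{m[-x,0)}=c_0 .
\end{equation}
\end{theorem}

\begin{proof}
An affine change of $f$ lets us assume $0\le f\le1$. Conditions \eqref{W} and~\eqref{C} say precisely that $(m_R,f_R)$ converges to the pair with speed measure~\eqref{eq_bessel} and with $V=c_0+(c_1-c_0)\one_{[0,\infty)}$. The function $RZ(R)$ increases continuously to infinity. So sufficiency follows from Lemma~\ref{lem_cont}.

For necessity under (a), normalize so that $c_0=0$ and $c_1=1$. The Lamperti law satisfies~\eqref{eq_tails} with $\gamma=\alpha$. Theorems \ref{thm_red} and~\ref{thm_wat} therefore give recurrence and~\eqref{W}. For $0<\eps<1$,
\[
\frac{\eps x}2\int_{(\eps x,x]}k\diff m\le\theta_k(2x)=o(\theta(2x))=o\big(x\,m(0,2x]\big).
\]
Moreover, $m(0,\eps x]/m(0,x]\to\eps^{1/\alpha-1}$. Letting $\eps\to0$ gives the first limit in~\eqref{C}. The second is obtained in the same way.

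Under (b), the pairs $(m_R,f_R)$ with $R$ large form a relatively compact family. Let $(m',V)$ be a limit point. By Lemmas \ref{lem_cont} and~\ref{lem_supp}, the function $V':=(V-c_0)/(c_1-c_0)$ takes its values in $[0,1]$, and $(m',V')$ is exact for the law of $\xi_{\alpha,p}$.

Suppose that every side charged by $m'$ were also charged by $V'm'$. Then Lemma~\ref{lem_wall} would apply to $(m',V')$ with a constant sequence $t_n$, contradicting $\EE\,\xi_{\alpha,p}^{-\alpha}=\infty$. So $V'=0$ on some charged side, and likewise $V'=1$ on some charged side. By Lemma~\ref{lem_two} and the normalization $Z(1)=1$, there are only two possible limit points, and they are mirror images of each other. Since $(m_R,f_R)$ depends continuously on $R$, it converges to one of them.
\end{proof}

\begin{remark}\label{rem_open}
For a recurrent diffusion with doubling speed measure, Theorems \ref{thm_class} and~\ref{thm_dom} settle the problem: $A_t(f)/t$ has a non-degenerate limit law if and only if \eqref{W} and~\eqref{C} hold, up to reflection, for some $\alpha,p\in(0,1)$ and $c_0<c_1$. For diffusions that are transient or violate~\eqref{P}, we expect only laws with at most two points in their support. We have not proved this. Theorem~\ref{thm_red} covers the limits satisfying~\eqref{eq_tails}, but the proof of Proposition~\ref{prop_loc} uses polynomial growth.
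\end{remark}

\section{Examples}\label{sec_ex}

\subsection{Beta laws}

For L\'evy processes, the limit laws of $A_t^+/t$ include the beta laws with parameters $(\rho,1-\rho)$; see~\cite{GS}. Consider instead a diffusion and a Borel set $B$, and suppose that $A_t(\one_B)/t$ converges to the beta law with parameters $(a,b)$. Assume either that $a,b<1$, or that $X$ is recurrent and satisfies~\eqref{P}. By Theorem~\ref{thm_red} or Theorem~\ref{thm_class}, the limit is some $\xi_{\alpha,p}$.

The behavior at the endpoints gives $a=b=\alpha$, and the mean gives $p=\frac12$. Comparing second moments,
\[
\frac12-\frac\alpha4=\frac{\alpha+1}{2(2\alpha+1)},
\]
so $\alpha=\frac12$. Thus L\'evy's law is the only beta law that occurs. In particular, for a recurrent diffusion satisfying~\eqref{P}, no set has a uniformly distributed limit.

\subsection{Oscillating sets}\label{ex_osc}

Let $X$ be the Bessel process~\eqref{eq_bessel} with $p=\frac12$, and let $B=\{x\neq0:\ x\sin\log|x|>0\}$. By symmetry, $\EE A_t(\one_B)=t/2$ for every $t$. However, the limits in~\eqref{C} do not exist, so there is no non-degenerate limit law. A constant limit is excluded by Lemmas \ref{lem_cont} and~\ref{lem_supp}, since the pair $(m,\one_B)$ is periodic under rescaling. The same reasoning shows that no set which oscillates periodically on the logarithmic scale can have a limit law, however its two halves are balanced against each other.

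\subsection{Several sets}

Let $X$ be recurrent with doubling speed measure. Suppose that the vector
\[
\big(A_t(\one_{B_1}),\dots,A_t(\one_{B_d})\big)/t
\]
has a non-constant limit in law. Some coordinate is non-degenerate, so~\eqref{W} holds. Every non-degenerate coordinate has densities at both ends, by~\eqref{C}. So does every constant coordinate, by Lemmas \ref{lem_cont} and~\ref{lem_supp}. The limit is therefore $\mathbf v_-+(\mathbf v_+-\mathbf v_-)\xi_{\alpha,p}$, where $\mathbf v_\pm$ are the vectors of densities. It is carried by a segment. In particular, the laws found in \cite{BPY} for three or more rays cannot be obtained by partitioning the line.

\subsection{Birth and death processes}

Consider a non-explosive chain on $\mathbb Z$ with positive birth rates $\beta_k$, positive death rates and reversible measure $(m_k)$. It is the gap diffusion with mass $m_k$ at the point $x_k$, where $x_0=0$ and $x_{k+1}-x_k=1/(m_k\beta_k)$. Our theorems thus apply to the time it spends in an arbitrary set of integers. This complements the results of~\cite{KM} for finite sets.

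\appendix
\section[Appendix]{Appendix: Proof of Lemma~\ref{lem_bar}}

Let $W$ be the minimizer in~\eqref{eq_K}. It satisfies $W''=r(W-V)m$ on $(1,5)$, so $W'$ is bounded. Put $\mathcal E(I):=\int_IW'^2\diff x$ and $\mathcal E:=\mathcal E([1,5])$. Using $W$ as a competitor for $\mathcal K(2r)$ gives
\[
\mathcal E\le2r\,e(r).
\]
Since $\int(W-V)^2\diff m\le\kappa\delta^2$, the set $\Gamma:=\{W>v+2\delta\}\cap[2,4)$ has $m(\Gamma)\ge\kappa$.

\smallskip
\emph{Choice of the interval.}
We use half-open dyadic intervals of length at most $1$, and write $3Q$ for the concentric triple of $Q$. Call $Q\subset[1,5)$ \emph{heavy} if $|Q|\,\mathcal E(Q)>\delta^2/9$. There are finitely many heavy intervals, and the minimal ones are disjoint. Summing over the ancestors of the minimal ones, we get
\[
\sum_{Q\text{ heavy}}|Q|^{-1}\le2\sum_{Q\text{ minimal heavy}}|Q|^{-1}\le18\,\mathcal E/\delta^2 .
\]
Call $Q\subset[2,4)$ \emph{bad} if $|3Q|\,\mathcal E(3Q)>\delta^2$. In that case $Q$ or one of its two neighbors is heavy. So the sum of $|Q|^{-1}$ over the bad intervals is at most $54\,\mathcal E/\delta^2$.

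The maximal intervals that are not bad form a partition of $[2,4)$. Each has length $1$ or has a bad parent. Hence the sum of $|Q|^{-1}$ over this partition is at most $2+216\,\mathcal E/\delta^2$. It follows that one of its intervals $Q$ meets $\Gamma$ and satisfies
\begin{equation}\label{eq_L}
L:=r\,|Q|\,m(Q)\ge\frac{\kappa}{2/r+432\,e(r)/\delta^2}.
\end{equation}

Let $I=(y_1,y_2)$ be the interior of $3Q$. Then $|I|\,\mathcal E(I)\le\delta^2$. So $W$ oscillates by at most $\delta$ on $I$, and $W\ge v+\delta$ there. For $v'\le v$, we thus have on $I$
\[
\omega:=r(V-v')m=\mu-W'',\qquad\mu:=r(W-v')m\ge\delta r\,m .
\]
We check the two conditions in the definition of a barrier.

\smallskip
\emph{The norm.}
Let $g$ equal $1$ on $Q$ and decrease linearly to $0$ at the ends of $I$. Then $\int g'^2=2/|Q|$, and
\[
\int g^2\diff\omega=\int g^2\diff\mu+2\int W'gg'\diff x\ge\delta r\,m(Q)-2\sqrt{2\,\mathcal E(I)/|Q|}.
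\]
Therefore $\|K_I^\omega\|\ge\delta L/2-\delta$.

\smallskip
\emph{The determinant.}
Let $\frac12\le t\le1$ and $w:=t(W-W(y_1))$. Then $|w|\le\delta$ on $I$ and $|I|\int_Iw'^2\le\delta^2$. Let $u$ solve $u''=tu\omega$ with $u(y_1)=0$ and $u'(y_1+)=1$. Put $\tilde u:=\ee^wu$ and $\tilde p:=\ee^{-w}(u'+w'u)$. A direct computation gives
\[
\diff\tilde u=\tilde p\,\ee^{2w}\diff x,\qquad\diff\tilde p=\tilde u\,\ee^{-2w}\big(t\diff\mu-w'^2\diff x\big),
\]
with $\tilde u(y_1)=0$ and $\tilde p(y_1+)=1$. In the coordinate $\int\ee^{2w}\diff x$, this is again an equation of the type in~\eqref{eq_det}. Its weight is the difference of the positive measures $t\ee^{-2w}\mu$ and $\ee^{-2w}w'^2\diff x$. Let $K_+$ and $K_-$ be the corresponding operators.

The change of coordinate distorts lengths by a factor between $\ee^{-2\delta}$ and $\ee^{2\delta}$. Hence $\tr K_-\le\ee^{4\delta}\delta^2\le\frac12$. Since $Q$ is the middle third of $I$, we also have $\tr K_+\ge c'\delta L$ with a universal $c'>0$. Finally,
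\begin{align*}
\det(1+K_+-K_-)&=\det(1-K_-)\det\big(1+(1-K_-)^{-1/2}K_+(1-K_-)^{-1/2}\big)\\
&\ge(1-\tr K_-)(1+\tr K_+).
\end{align*}
Therefore
\[
D_I(t\omega)=\frac{u(y_2)}{|I|}\ge\ee^{-3\delta}\det(1+K_+-K_-)\ge\tfrac12\ee^{-3\delta}c'\delta L .
\]
Together with~\eqref{eq_L}, the two estimates prove the lemma. \qed

\end{document}
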